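\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\odd}{odd}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ralpha}{{\boldsymbol{\alpha}}}
\newcommand{\rbeta}{{\boldsymbol{\beta}}}
\newcommand{\rgamma}{{\boldsymbol{\gamma}}}
\newcommand{\rdelta}{{\boldsymbol{\delta}}}
\newcommand{\rsigma}{{\boldsymbol{\sigma}}}
\newcommand{\rtau}{{\boldsymbol{\tau}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof that braid graphs are partial cubes}
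\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Awik, Breland, Cadman, and Ernst proved that, in a simply-laced triangle-free Coxeter system, the braid graph of a reduced expression of rank $r$ embeds isometrically in the hypercube of dimension $r$. We derive this theorem from the definitions in less than a page, using a single lemma on the cancellation of braid moves. By a separate argument, we show that braid graphs in all Coxeter systems are median, and hence are partial cubes, although the bound on the dimension can fail.
\end{abstract}

\maketitle

\section{Introduction}

By Matsumoto's Theorem~\cite[Theorem~1.2.2]{GP}, commutation moves and braid moves suffice to connect all reduced expressions for an element of a Coxeter group. If only braid moves are allowed, the reduced expressions fall into braid classes. The moves within a class form the edges of its braid graph. For the symmetric group, the sizes of braid classes were determined by Zollinger~\cite{Zol}, and Fishel et al.~\cite{FMPT} used these classes to estimate the number of reduced expressions for a permutation.

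Awik, Breland, Cadman, and Ernst~\cite[Theorem~5.17]{ABCE} showed that in a simply-laced triangle-free Coxeter system, each braid graph embeds isometrically in a hypercube having one coordinate for each place where a braid move can occur. They factor a reduced expression into links, determine which letters can occupy each position of a link, embed the braid graph of a link by induction on its rank, and take box products. Barnes, Breland, Ernst, and Perry~\cite{BBEP} gave a second proof, the only other one we know. Starting from the structure theory in~\cite{ABCE}, they show that a geodesic never repeats a braid move, obtain a distance formula, and describe the semicubes and the Djokovi\'c--Winkler relation. They also find the exact isometric dimension and prove that these graphs are median.

Our aim is to show that the embedding theorem needs none of this structure theory. We examine a shortest run of braid moves containing two moves whose centers are equal or adjacent, and find that those two moves cancel. The embedding then records which moves have been used an odd number of times.

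Several ingredients have appeared before. The two obstructions we meet, a nonreduced word and a triangle, occur in the minimal counterexample arguments for~\cite[Propositions~3.5 and~3.13]{ABCE}, as does the device of separating moves on the left from moves on the right. Combining a deletion property with a parity count imitates the classical description of length in a Coxeter group by wall crossings; see~\cite{Davis}. The saving comes from what is minimized. Our choice makes all intermediate moves distinct, so both obstructions can be read off at once, and the conclusion concerns distances directly.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:cancel} contains the cancellation lemma (Lemma~\ref{lem:cancel}), and Section~\ref{sec:embedding} deduces the embedding theorem (Theorem~\ref{thm:main}). These two proofs make up the whole argument, and they invoke no outside results. Section~\ref{sec:general} is an independent supplement showing that braid graphs are median in every Coxeter system (Theorem~\ref{thm:median}). This settles the partial cube assertion of a conjecture in~\cite{ABCE}. Two questions are posed in Section~\ref{sec:closing}.

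\section{Preliminaries}\label{sec:prelims}

A \emph{Coxeter system} $(W,S)$ consists of a finite set $S$ and the group
\[
W=\langle S\mid (st)^{m(s,t)}=e \text{ whenever } m(s,t)<\infty\rangle,
\]
where $m(s,s)=1$ and $m(s,t)=m(t,s)\in\{2,3,\ldots,\infty\}$ for $s\neq t$. Its \emph{Coxeter graph} has vertex set $S$, with $s$ and $t$ adjacent when $m(s,t)\geq 3$. The system is \emph{simply laced} if no $m(s,t)$ exceeds $3$, and \emph{triangle free} if no three generators are pairwise adjacent.

A \emph{reduced expression} for $w\in W$ is a shortest word in $S$ with product $w$. For $s\neq t$ with $m(s,t)$ finite, a factor $sts\cdots$ of length $m(s,t)$ may be replaced by the factor $tst\cdots$ of the same length. This is a \emph{commutation move} when $m(s,t)=2$ and a \emph{braid move} otherwise. Moves preserve both product and length, so they carry reduced expressions to reduced expressions. The \emph{braid class} $[\ralpha]$ of a reduced expression $\ralpha$ consists of the words reachable from $\ralpha$ by braid moves. These words are the vertices of the \emph{braid graph} $B(\ralpha)$, whose edges join words one braid move apart. We write $d$ for graph distance and call a shortest walk between two vertices a \emph{geodesic}. Following~\cite{ABCE}, we let $\rbeta_{\llb i,j\rrb}$ be the factor of $\rbeta$ in positions $i,\ldots,j$, and $\rbeta_{\llb i\rrb}$ the letter in position $i$.

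Now let $(W,S)$ be simply laced. Each braid move then turns a factor $sts$ with $m(s,t)=3$, in some positions $i-1,i,i+1$, into $tst$. We denote this move by $b_i$, call $i$ its \emph{center}, and say that it \emph{touches} these three positions. Observe that $b_i$ undoes itself, and that it replaces each letter it touches by a neighbor in the Coxeter graph. Whether $b_i$ applies, and what it does, depend only on the letters it touches.

\begin{definition}
For a reduced expression $\ralpha$ in a simply-laced Coxeter system, let $C(\ralpha)$ be the set of all $i$ such that $b_i$ applies to some word in $[\ralpha]$. The \emph{rank} of $\ralpha$ is $\rank(\ralpha):=|C(\ralpha)|$.
\end{definition}

This is the rank defined in~\cite{ABCE}, where the sets $\{i-1,i,i+1\}$ with $i\in C(\ralpha)$ are called the braid shadows of $[\ralpha]$.

\section{Cancellation of braid moves}\label{sec:cancel}

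We regard a walk in $B(\ralpha)$ as a starting word together with a sequence of moves.

\begin{definition}
A walk with moves $b_{i_1},\ldots,b_{i_k}$ is \emph{sparse} if $|i_p-i_q|\geq 2$ whenever $p\neq q$. Equivalently, none of its moves touches the center of another.
\end{definition}

The following lemma says that every other walk can be shortened.

\begin{lemma}\label{lem:cancel}
Let $\ralpha$ be a reduced expression in a simply-laced triangle-free Coxeter system. If a walk in $B(\ralpha)$ is not sparse, then two of its moves with the same center can be deleted, leaving a walk with the same endpoints.
\end{lemma}

\begin{proof}
It suffices to treat a shortest run of consecutive moves that is not sparse. Let $b_i$ be its first move and $b_j$ its last, and call the remaining moves \emph{inner}. By minimality, $|i-j|\leq 1$, while every other pair of moves in the run has centers at least $2$ apart. Thus the inner moves have distinct centers and touch neither position $i$ nor position $j$. Reversing the run if necessary, we may assume $j\in\{i,i+1\}$. Let $\rbeta$ be the word just after the first move and $\rgamma$ the word just before the last, so that the inner moves carry $\rbeta$ to $\rgamma$. Write $\rbeta_{\llb i-1,i+1\rrb}=sts$, where $m(s,t)=3$.

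Suppose $j=i+1$. Then $\rgamma_{\llb i,i+1\rrb}=ts$, and since $b_{i+1}$ applies to $\rgamma$, we have $\rgamma_{\llb i,i+2\rrb}=tst$. Each inner move lies entirely to the left of position $i$ or entirely to the right of position $i+1$. Apply only those on the right to $\rbeta$. The resulting member of $[\ralpha]$ agrees with $\rbeta$ through position $i$ and with $\rgamma$ thereafter, so it has the factor $stst$. It is therefore not reduced, because $stst=ts$ in $W$. This is a contradiction.

Hence $j=i$, and $\rgamma_{\llb i-1,i+1\rrb}=utu$ for some $u$ with $m(t,u)=3$. The only inner move that could touch position $i-1$ is $b_{i-2}$, and it occurs at most once. If it did occur, it would change the letter in that position from $s$ to $u$. Then $m(s,u)=3$, and $s,t,u$ would form a triangle. So no inner move touches position $i-1$, and by symmetry none touches position $i+1$. The inner moves therefore commute with $b_i$, and the two occurrences of $b_i$ cancel.
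\end{proof}

\section{Isometric embeddings of braid graphs}\label{sec:embedding}

We take the vertices of the \emph{hypercube} $Q_r$ to be the subsets of an $r$-element set. Two subsets $X$ and $Y$ are adjacent when their symmetric difference $X\sd Y$ is a singleton, so in general their distance is $|X\sd Y|$. An \emph{isometric embedding} of graphs is a map of vertices that preserves distance. A graph admitting an isometric embedding into some $Q_r$ is a \emph{partial cube}, and the least such $r$ is its \emph{isometric dimension}. We can now prove~\cite[Theorem~5.17]{ABCE}.

\begin{theorem}\label{thm:main}
For every reduced expression $\ralpha$ in a simply-laced triangle-free Coxeter system, $B(\ralpha)$ embeds isometrically in $Q_{\rank(\ralpha)}$. Thus $B(\ralpha)$ is a partial cube whose isometric dimension does not exceed $\rank(\ralpha)$.
\end{theorem}

\begin{proof}
For a walk $P$ in $B(\ralpha)$, let $\odd(P)\subseteq C(\ralpha)$ be the set of centers that $P$ uses an odd number of times. The deletion in Lemma~\ref{lem:cancel} preserves this set, and repeated deletions make any walk sparse. A sparse walk changes the letter at each of its centers exactly once, so it can be closed only if it has no moves. Hence $\odd(P)=\emptyset$ for every closed walk $P$.

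It follows that $\odd(P)$ is the same for all walks $P$ from $\ralpha$ to a given word $\rbeta$. Call this set $\Phi(\rbeta)$. By concatenating walks, we see that $\odd(P)=\Phi(\rbeta)\sd\Phi(\rgamma)$ for every walk $P$ from $\rbeta$ to $\rgamma$. Take $P$ to be a geodesic. It is sparse by Lemma~\ref{lem:cancel}, so its centers are distinct and
\[
d(\rbeta,\rgamma)=|\odd(P)|=|\Phi(\rbeta)\sd\Phi(\rgamma)|.
\]
Thus $\Phi$ is an isometric embedding into the hypercube of subsets of $C(\ralpha)$.
\end{proof}

\begin{example}
In type $D_4$, label the generators so that $3$ is adjacent to $1$, $2$, and $4$. The braid class of $\ralpha=3231343$, a running example in~\cite{ABCE}, consists of
\[
3231343,\quad 2321343,\quad 3213143,\quad 3231434,\quad 2321434.
\]
Here $C(\ralpha)=\{2,4,6\}$, and $\Phi$ sends these words to $\emptyset$, $\{2\}$, $\{4\}$, $\{6\}$, and $\{2,6\}$, respectively.
\end{example}

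Two further known results follow quickly. Part~(a) below shows that for a link, $\Phi$ is the map of~\cite[Definition~5.12]{ABCE}. Part~(b) was conjectured in~\cite{ABCE} and proved in~\cite{BBEP}.

\begin{corollary}\label{cor:dimension}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}[(a)]
\item $\Phi(\rbeta)=\{i\in C(\ralpha)\mid \rbeta_{\llb i\rrb}\neq\ralpha_{\llb i\rrb}\}$ for all $\rbeta\in[\ralpha]$;
\item the isometric dimension of $B(\ralpha)$ equals $\rank(\ralpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given distinct $i,j\in C(\ralpha)$, choose an edge with center $i$ and an edge with center $j$. Crossing these edges changes only coordinate $i$ and only coordinate $j$ of $\Phi$, respectively. We may therefore choose an endpoint $\rgamma$ of the first and an endpoint $\rdelta$ of the second with $i,j\in\Phi(\rgamma)\sd\Phi(\rdelta)$. A geodesic from $\rgamma$ to $\rdelta$ is sparse and uses both $b_i$ and $b_j$, so $|i-j|\geq 2$. Thus a position $i\in C(\ralpha)$ is touched by no move in $B(\ralpha)$ other than $b_i$. A geodesic from $\ralpha$ to $\rbeta$ uses $b_i$ once if $i\in\Phi(\rbeta)$ and not at all otherwise, which gives~(a).

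For~(b), let $f$ be any isometric embedding of $B(\ralpha)$ into a hypercube. Consider an edge with center $i$, along which $f$ changes coordinate $k$, and divide the vertices according to which end of this edge is nearer. This is both the division by coordinate $i$ of $\Phi$ and the division by coordinate $k$ of $f$. Hence every edge along which $f$ changes coordinate $k$ has center $i$. Distinct centers therefore require distinct coordinates of $f$.
\end{proof}

\section{Braid graphs in arbitrary Coxeter systems}\label{sec:general}

Awik et al.~\cite[Section~7, item~(5)]{ABCE} conjectured that their theorem extends to simply-laced systems with triangles. A word that they consider for another purpose~\cite[Example~3.14]{ABCE} shows that the bound on the dimension does not extend.

\begin{example}\label{ex:triangle}
In type $\widetilde{A}_2$, the Coxeter graph is a triangle on the generators $1,2,3$. The braid graph of $1213121$ consists of the four-cycle
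\[
1213121,\quad 2123121,\quad 2123212,\quad 1213212,
\]
a leaf $1231321$ attached to the first of these words, and a leaf $2132312$ attached to the third. The centers are $2$, $4$, and $6$, so the rank is $3$. The leaves are at distance $4$, so there is no isometric embedding into $Q_3$.
\end{example}

We will see that the partial cube property does extend, in a stronger form. A \emph{median} of three vertices is a vertex lying on a geodesic between each two of them. A connected graph is \emph{median} if every triple of vertices has exactly one median. Finite median graphs are partial cubes~\cite{Mulder}. A set of vertices, or the subgraph it induces, is \emph{convex} if it contains every geodesic between two of its members.

We need the following standard facts. Part~(a) is Matsumoto's Theorem~\cite[Theorem~1.2.2]{GP}, Part~(b) is~\cite[Lemma~4.7.2]{Davis} applied to $w^{-1}$, and Part~(c) follows from~\cite[Sections~2.7, 5.5, and~6.4]{Hum}.

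\begin{proposition}\label{prop:standard}
Let $(W,S)$ be a Coxeter system and let $w\in W$.
\begin{enumerate}[(a)]
\item The reduced expressions for $w$ are connected by commutation and braid moves.
\item The first letters of the reduced expressions for $w$ generate a finite subgroup.
\item A subset of $S$ that generates a finite subgroup induces a forest in the Coxeter graph.
\end{enumerate}
\end{proposition}

The next lemma is a well-known variant of Mulder's convex expansion~\cite{Mulder}. We include a proof of the form we need.

\begin{lemma}\label{lem:glue}
Let $G_1$ and $G_2$ be disjoint finite median graphs with nonempty convex subgraphs $H_1$ and $H_2$, and let $h\mapsto h'$ be an isomorphism from $H_1$ to $H_2$. Form $G$ from $G_1\cup G_2$ by joining each $h\in H_1$ to $h'$. Then $G$ is median, and $G_1$ and $G_2$ are convex in $G$.
\end{lemma}

\begin{proof}
An excursion that leaves $G_1$ at $g$ and first returns at $h$ has length at least $2+d_{G_2}(g',h')=2+d_{H_1}(g,h)$, so it is not a geodesic. Hence $G_1$ is convex in $G$, and likewise $G_2$. In particular, distances within $G_1$, $G_2$, $H_1$, and $H_2$ agree with distances in $G$.

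Let $z\in G_2$, and choose $p\in H_1$ with $d(z,p')$ as small as possible. For $h\in H_1$, the median of $z,p',h'$ in $G_2$ lies in $H_2$ and on a geodesic from $z$ to $p'$, so it equals $p'$. Therefore
\[
d(z,h')+1=d(z,p')+1+d(p,h).
\]
This shows that a geodesic from $z$ that enters $G_1$ along the edge from $h'$ to $h$ can be rerouted through $p$ at no cost. Consequently,
\begin{equation}\label{eq:gate}
d(z,x)=d(z,p)+d(p,x)\quad\text{for all }x\in G_1.
\end{equation}

Now take any three vertices $x,y,z$ of $G$. By symmetry we may assume $x,y\in G_1$, and then every median of the triple lies in $G_1$. If $z\in G_1$, there is exactly one. If $z\in G_2$, then~\eqref{eq:gate} shows that the medians of $x,y,z$ are those of $x,y,p$, so again there is exactly one.
\end{proof}

Barnes et al.~\cite{BBEP} proved the following theorem for simply-laced triangle-free systems, and the first step of our proof is an observation from their introduction. Sorting reduced expressions by their first letter is borrowed from the usual proof of Matsumoto's Theorem.

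\begin{theorem}\label{thm:median}
For every reduced expression $\ralpha$ in any Coxeter system, $B(\ralpha)$ is median, and hence is a partial cube.
\end{theorem}

\begin{proof}
Replace each value $m(s,t)=2$ by $\infty$. The new group maps onto the old one, so $\ralpha$ remains reduced, and the braid moves are unchanged. We may thus assume that the Coxeter graph is complete. By Proposition~\ref{prop:standard}, each braid class then consists of all reduced expressions for one element, and these have at most two different first letters.

We prove by induction on the length of $\ralpha$ that $B(\ralpha)$ is median and that the vertices with any given prefix form a convex set. This is clear for the empty word. Let $\ralpha$ be a reduced expression for $w\neq e$. For each first letter $s$ occurring in $[\ralpha]$, let $G_s$ be the subgraph induced by the words beginning with $s$. A braid move changes every letter of the factor it replaces, so a move between words with a common prefix takes place beyond that prefix. Removing the first letter therefore identifies $G_s$ with the braid graph on the reduced expressions for $sw$. By induction, both assertions hold for $G_s$. If only one first letter occurs, we are done.

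Otherwise there are exactly two, say $s$ and $t$. Since $B(\ralpha)$ is connected, some edge joins $G_s$ to $G_t$, and so $m(s,t)$ is finite. Let $\rsigma=sts\cdots$ and $\rtau=tst\cdots$ have length $m(s,t)$. The edges between $G_s$ and $G_t$ are exactly those joining a vertex $\rsigma\rdelta$ to $\rtau\rdelta$. The vertices with prefixes $\rsigma$ and $\rtau$ induce nonempty convex subgraphs of $G_s$ and $G_t$, respectively, and $\rsigma\rdelta\mapsto\rtau\rdelta$ is an isomorphism between them. By Lemma~\ref{lem:glue}, $B(\ralpha)$ is median and contains $G_s$ and $G_t$ as convex subgraphs. The vertices with a given nonempty prefix form a convex set in $G_s$ or $G_t$, and hence in $B(\ralpha)$. This completes the induction.
\end{proof}

\section{Closing}\label{sec:closing}

Theorem~\ref{thm:median} suggests two questions that we have not addressed.

\begin{enumerate}[(1)]
\item In a simply-laced Coxeter system with triangles, for which reduced expressions $\ralpha$ does the isometric dimension of $B(\ralpha)$ equal $\rank(\ralpha)$? Example~\ref{ex:triangle} shows that Corollary~\ref{cor:dimension}(b) does not hold for all of them.
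\item Which finite median graphs occur as braid graphs in some Coxeter system? A related question for simply-laced triangle-free systems is raised in~\cite[Section~7, item~(8)]{ABCE}.
\end{enumerate}

\end{document}
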